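\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\HD}{A\mathcal{HD}}
\newcommand{\uK}{\underline K}
\newcommand{\Aff}{\mathrm{AffT}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tor}{\mathrm{tor}\,}
\newcommand{\St}{\mathrm{St}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sect}[1]{\bigskip\noindent\textbf{\S#1}\par\nopagebreak}
\newcommand{\no}[1]{\medskip\noindent\textbf{#1}~}
\begin{document}

\centerline{\large\bf A classification of $\ZZ$-stable inductive limit $C^*$-algebras}
\centerline{\large\bf with the ideal property}
\begin{center}
Claude\\
Autonomous unpublished manuscript
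\end{center}

\bigskip\noindent{\bf Abstract}
Let $A=\lim\big(A_n=\bigoplus_iP_{n,i}M_{[n,i]}(C(X_{n,i}))P_{n,i},\phi_{n,m}\big)$ be an $AH$ algebra with the ideal property. Gong, Jiang and Li classified such algebras when $\sup\dim X_{n,i}<\infty$. We prove that their invariant also classifies all those which absorb the Jiang--Su algebra $\ZZ$, with no condition on the spaces $X_{n,i}$. In particular it classifies those of slow dimension growth. This is deduced from a classification of algebras and of all homomorphisms in a larger class. That class contains every inductive limit of finite direct sums of unital, simple, separable, nuclear, stably finite, $\ZZ$-stable algebras satisfying the UCT.

\medskip\noindent
\textbf{\S0. Introduction}\\
\textbf{\S1. Notation and terminology}\\
\textbf{\S2. The invariant}\\
\textbf{\S3. The decomposition theorem}\\
\textbf{\S4. The trace-kernel extension}\\
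\textbf{\S5. The existence theorem}\\
\textbf{\S6. The uniqueness theorem}\\
\textbf{\S7. Proof of the main theorem}

\sect{0. Introduction}

An $AH$ algebra is an inductive limit of finite direct sums of algebras $PM_k(C(X))P$, with $X$ a compact metric space and $P$ a projection. A $C^*$-algebra has the ideal property if each of its ideals is generated by projections. Under restrictions on the dimensions of the spaces, two kinds of $AH$ algebras with this property were classified first:

1. those of real rank zero ([EG], [DG]);

2. the simple ones ([G], [EGL1]).

Gong, Jiang and Li [GJL1] gave a common generalization. They classified the $\HD$ algebras with the ideal property, whose building blocks are dimension drop interval algebras and certain homogeneous algebras of dimension at most two. By a reduction theorem (see [GJLP] and [GJL1, 1.6]), these include all $AH$ algebras with the ideal property and no dimension growth. Their invariant $\Inv(A)$ consists of the scaled ordered total $K$-theory, the traces of the corners $pAp$, and a quotient of the unitary group of each corner. The last ingredient is necessary [GJL2]. Cui, Jiang and Li [CJL] showed that limits of direct sums of simple nuclear $TAI$ algebras with the UCT also fall under this theorem.

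For simple algebras, bounds on dimension have since been replaced by $\ZZ$-stability ([GLN], [EGLN], [TWW], [CGSTW]), and some such hypothesis is needed [To1]. To our knowledge, [GJL1] has remained the most general classification of $AH$ algebras with the ideal property. In this article we make the corresponding step for these non-simple algebras. There are three results.

(A) Suppose that each of $A$ and $B$ has the ideal property and is either an $\HD$ algebra or an \emph{arbitrary $\ZZ$-stable $AH$ algebra}. Then every isomorphism $\Inv(A)\cong\Inv(B)$ is induced by an isomorphism $A\cong B$ (Theorem 7.1).

(B) Let $\cF$ be the class defined in 1.3. It contains the $\ZZ$-stable algebras in (A). It also contains all inductive limits of finite direct sums of unital simple stably finite classifiable algebras, many of which are neither $AH$ nor $\HD$. A refinement $\Inv^\sharp$ of $\Inv$ classifies the algebras in $\cF$, and it classifies all homomorphisms between them up to approximate unitary equivalence (Theorem 7.2).

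(C) $AH$ algebras with the ideal property and slow dimension growth are $\ZZ$-stable, and so are covered by (A) (Corollary 7.7).

The proof in [GJL1] passes to subcomplexes on which the connecting maps are almost full. The subcomplex depends on the accuracy required, while the accuracy required by a uniqueness theorem depends on the subcomplex. The main new step here, Lemma 3.2, removes this circularity. After tensoring with $\ZZ$, we let each spectral point travel along a short space-filling path. This small perturbation makes every partial map \emph{exactly} full on a subcomplex, whatever its dimension. The dichotomy behind this is Pasnicu's [Pa], and the passage to subcomplexes comes from [GJLP] and [GJL1]. Space-filling curves are a familiar way of enlarging spectra (see [EGL2]).

It then suffices to classify full homomorphisms into a unital, non-simple, $\ZZ$-stable algebra. For simple codomains this is the theorem of Carri\'on, Gabe, Schafhauser, Tikuisis and White [CGSTW], which builds on [Sc]. They announce more general versions for a sequel. We have not found the version we need in the literature, so we prove it in \S\S4--6. The method of those sections is theirs.

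When both algebras in (A) are $\HD$ algebras, we quote [GJL1]. We do not treat $AH$ algebras of unbounded dimension which have elementary subquotients. Nor do we decide whether every $\ZZ$-stable $AH$ algebra with the ideal property can be rewritten with no dimension growth.

\sect{1. Notation and terminology}

\no{1.1.} Homomorphisms are $*$-homomorphisms, and ideals are closed and two-sided. An element is \emph{full} if it generates the whole algebra as an ideal. A homomorphism is full if it sends nonzero elements to full elements. We write $\sim$ for Murray--von Neumann equivalence, $\precsim$ for Cuntz subequivalence, and $\approx_u$ for approximate unitary equivalence by unitaries of the unitization. An algebra is \emph{stably finite} if no matrix algebra over it contains an infinite projection. Let $\cN$ be the class of nonzero unital separable nuclear $C^*$-algebras satisfying the UCT.

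\no{1.2.} A \emph{block} over $X$ is an algebra of one of two types:

(a) $PM_k(C(X,D))P$, where $X$ is a connected finite simplicial complex, $D\in\cN$ is simple and $P\ne0$ is a projection;

(b) $\{f\in C([0,1],D): f(0)\in D_0,\ f(1)\in D_1\}$, where $X=[0,1]$, the algebras $D,D_0,D_1\in\cN$ are simple, and $D_0,D_1$ are unital subalgebras of $D$.

A block is a continuous field with simple fibres over a connected space. So its ideals are the sets $\{f:f|_S=0\}$ with $S\subset X$ closed, and its nonzero projections are full. Its restriction to a nonempty subcomplex of any subdivision of $X$ belongs to $\cN$.

A \emph{block limit} is an inductive limit of algebras $A_n=\bigoplus_iA_n^i$, each a finite direct sum of blocks. We write $\phi_{n,m}^{i,j}:A_n^i\to A_m^j$ and $\phi^{-,j}_{n,m}:A_n\to A_m^j$ for the partial maps. Every $AH$ algebra can be rewritten over finite simplicial complexes [Bl], so it is a block limit. So is every $\HD$ algebra. Its blocks are the dimension drop algebras $M_l(I_k)$ and the algebras $PM_l(C(X))P$, where $X$ is a point, $[0,1]$, $S^1$, or the two-dimensional Moore space $T_{II,k}$.

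\no{Definition 1.3.} A \emph{full decomposition} of $A$ is an increasing sequence of subalgebras $C_n=\bigoplus_{i=1}^{t_n}C_n^i$ with dense union, such that $C_n^i\in\cN$ and each inclusion $C_n^i\subset p_n^iAp_n^i$ is full. Here $p_n^i$ is the unit of $C_n^i$. Let $\cF$ be the class of stably finite $\ZZ$-stable algebras which have a full decomposition.

An algebra $B$ is \emph{admissible} if it is separable, nuclear and $\ZZ$-stable, it has an approximate unit of projections, its quotients are stably finite, and projections over $B$ with the same class in $K_0(B)$ are equivalent.

If $B$ is admissible, every partial isometry in $B$ extends to a unitary of the unitization. Indeed, after conjugating we may assume that it lies in a corner $rBr$, where cancellation applies. By [Ha], every nonzero unital corner of $B$ satisfies the following condition:

\smallskip
(T) the algebra is unital, separable, nuclear and $\ZZ$-stable, and each of its nonzero quotients has a tracial state.

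\no{1.4.} We use the following facts. $\ZZ$-stability passes to ideals, quotients, corners and inductive limits. A unital separable algebra is $\ZZ$-stable if and only if it contains approximately central unital copies of $\ZZ$ [TW]. If $D$ is unital and $\ZZ$-stable, then full projections over $D$ with the same $K_0$-class are equivalent, $\pi_0(U(D))=K_1(D)$, and $\pi_1(U(D))=K_0(D)$ [Ji, Theorems 1--3].

\no{Lemma 1.5.} \emph{Every $A\in\cF$ is admissible and has the ideal property. For each projection $p\in A$, the map $\uK(pAp)\to\uK(A)$ on total $K$-theory is injective.}

\begin{proof}
Clearly $A$ is separable and nuclear, and the units of the $C_n$ form an approximate unit. An ideal $I$ is the closure of $\bigcup_n(I\cap C_n)$. By fullness, $I\cap C_n$ is the sum of some of the $C_n^i$. So $I$ is generated by projections, and $A/I$ is a limit of direct summands of the $C_n$, hence stably finite. The maps $\uK(I\cap C_n)\to\uK(C_n)$ are split injective, so $\uK(I)\to\uK(A)$ is injective. If $p$ generates $I$, then $\uK(pAp)=\uK(I)$.

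Let $e,e'$ be projections over $A$ with $[e]=[e']$. We may assume that they lie over some $C_n$ and have the same class there. Consider their components over $C_n^i$. If one is zero, so is the other, by stable finiteness. Otherwise both are full over $p_n^iAp_n^i$, and they are equivalent by 1.4.
\end{proof}

\sect{2. The invariant}

\no{2.1.} Let $D$ be unital, and let $\Aff(D)$ be the space of continuous affine functions on its tracial states. For self-adjoint $h\in M_k(D)$ put $\hat h(\tau)=(\tau\otimes\mathrm{Tr})(h)$. Every element of $\Aff(D)$ is $\hat h$ for some self-adjoint $h\in D$. Let $\rho:K_0(D)\to\Aff(D)$ be the pairing, and let $G(D)=U_\infty(D)/\overline{DU_\infty(D)}$, where $DU$ denotes the commutator subgroup. By [Th] there is an exact sequence
$$0\to\overline{\rho K_0(D)}\to\Aff(D)\xrightarrow{\ \Th\ }G(D)\xrightarrow{\ a\ }K_1(D)\to0,\qquad\Th(\hat h)=[e^{2\pi ih}].$$
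By [CGSTW, \S3] there are natural maps $\zeta^{(n)}:K_0(D;\Z/n)\to G(D)$ such that $a\zeta^{(n)}$ is the Bockstein map. The image of $a\zeta^{(n)}$ is thus the $n$-torsion of $K_1(D)$. Write $\Hom_\Lambda$ for the graded homomorphisms of total $K$-theory which commute with the Bockstein operations.

Let $KT(D)=(\uK(D),\Aff(D),G(D))$ be the total invariant of [CGSTW]. A \emph{morphism} $KT(C)\to KT(D)$ is a triple $(\alpha,\xi,\beta)$. Here $\alpha\in\Hom_\Lambda(\uK(C),\uK(D))$ preserves the class of the unit, $\xi$ is a unital positive linear map, $\beta$ is a group homomorphism, and
$$\xi\rho=\rho\alpha,\qquad\beta\,\Th=\Th\,\xi,\qquad a\beta=\alpha a,\qquad\beta\zeta^{(n)}=\zeta^{(n)}\alpha.$$
It is \emph{faithful} if $\xi(\hat c)$ is strictly positive for every nonzero $c\in C_+$. We put $KT(0)=0$, and we count the zero map into it as a morphism.

\no{2.2.} A nonunital homomorphism $\phi$ also acts on the three components of $KT$. On unitaries it acts by $u\mapsto\phi(u)+1-\phi(1)$, which we abbreviate to $\phi(u)$. These maps do not change if $\phi$ is conjugated by a partial isometry whose support contains $\phi(1)$, since this is a unitary conjugation in $2\times2$ matrices. So for projections $p\precsim p'$ in $A$ there are canonical maps $\inc:KT(pAp)\to KT(p'Ap')$.

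If $p\le p'$ and $p$ is full in $p'Ap'$, these maps are injective. Indeed, $p'Ap'$ is then a corner of some $M_k(pAp)$, and the composite $pAp\to M_k(pAp)$ is conjugate to the standard corner embedding.

\no{Definition 2.3.} Let $A$ and $B$ be admissible, and let $\Sigma A$ be the set of classes of projections in $A$. A \emph{map} $\Phi:\Inv^\sharp(A)\to\Inv^\sharp(B)$ consists of

$\bullet$ an element $\alpha\in\Hom_\Lambda(\uK(A),\uK(B))$ with $\alpha(K_0(A)^+)\subset K_0(B)^+$ and $\alpha(\Sigma A)\subset\Sigma B$;

$\bullet$ a morphism $\Phi^{p,\bar p}:KT(pAp)\to KT(\bar pB\bar p)$ for each pair of projections $p\in A$, $\bar p\in B$ with $\alpha[p]=[\bar p]$.

\noindent We require:

(i) the inclusions of the corners intertwine the $\uK$-part of $\Phi^{p,\bar p}$ with $\alpha$;

(ii) $\Phi^{p',\bar p'}\circ\inc=\inc\circ\Phi^{p,\bar p}$ whenever $p\precsim p'$. (Then $\bar p\precsim\bar p'$ by cancellation.)

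\noindent A homomorphism $\phi:A\to B$ induces such a map $\Inv^\sharp(\phi)$. This is functorial, and it depends only on the $\approx_u$-class of $\phi$.

\no{2.4.} We recall the invariant $\Inv$ of [GJL1, 2.9]. The cone $\uK(A)^+$ is generated by the classes of projections over the algebras $A\otimes C(T_{II,n}\times S^1)$, whose $K_0$-groups are $K_*(A)\oplus K_*(A;\Z/n)$. For unital $D$, let $\widetilde{DU}(D)$ be the closed subgroup of $U(D)$ generated by the commutators and the unitaries $e^{2\pi itp}$, with $t$ real and $p\in D$ a projection. Let $\widetilde{SU}(D)$ be the closure of the set of unitaries with a positive power in $\widetilde{DU}(D)$.

An \emph{isomorphism} $\Inv(A)\to\Inv(B)$ consists of a $\Lambda$-isomorphism
$$\alpha:(\uK(A),\uK(A)^+,\Sigma A)\to(\uK(B),\uK(B)^+,\Sigma B)$$
and, whenever $\alpha[p]=[\bar p]$, a unital order isomorphism and an isometric group isomorphism
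$$\xi^{p,\bar p}:\Aff(pAp)\to\Aff(\bar pB\bar p),\qquad\gamma^{p,\bar p}:U(pAp)/\widetilde{SU}(pAp)\to U(\bar pB\bar p)/\widetilde{SU}(\bar pB\bar p).$$
They commute with the maps $\inc$, with $\rho$, with the map $\hat h\mapsto[e^{2\pi ih}]$, and with the map from $U/\widetilde{SU}$ to $K_1/\tor K_1$.

\no{Lemma 2.5.} \emph{Let $A$ be a $\ZZ$-stable $AH$ or $\HD$ algebra, and let $p\in A$ be a projection. Then $\overline{\rho K_0(pAp)}$ is a real subspace of $\Aff(pAp)$.}

\begin{proof}
Write $pAp$ as a unital limit of algebras $D_m$, each a finite direct sum of homogeneous algebras over connected complexes and algebras $M_l(I_k)$. Being $\ZZ$-stable, $pAp$ has no unital homomorphism to any $M_r$. The spaces of unital homomorphisms $D_m\to M_r$ are compact, so they are eventually empty. Hence, given $N$, all irreducible representations of $D_m$ have dimension at least $N$ once $m$ is large.

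For a summand whose smallest irreducible representation has dimension $r$, the range of $\rho$ consists of the constants in $\frac1r\Z$. So every real multiple of an element of $\rho K_0(D_m)$ is within $1/N$ of $\rho K_0(D_m)$. Now pass to the limit.
\end{proof}

\no{Lemma 2.6.} \emph{Let $A,B$ be $AH$ or $\HD$ algebras, let $\alpha$ be as in 2.4, and let $\alpha[p]=[\bar p]$. Then $\alpha$ carries the image of $\uK(pAp)$ onto the image of $\uK(\bar pB\bar p)$.}

\begin{proof}
The group $\uK(pAp)$ is generated by classes of projections $P$ over $pAp\otimes C(T_{II,n}\times S^1)$. Write $\alpha[P]=\sum_l[Q_l]$, where $Q_l$ is a projection over $B\otimes C(T_{II,n_l}\times S^1)$. The $K_0(B)$-components give $\sum_l[Q_l(x_l)]\le k[\bar p]$ for some $k$, where the $x_l$ are base points. Let $I$ be the ideal generated by $\bar p$. Since $B/I$ is stably finite, each $Q_l(x_l)$ lies over $I$. By connectedness, so do all values of $Q_l$. Thus $\alpha[P]$ comes from $\uK(I)=\uK(\bar pB\bar p)$. The same argument applies to $\alpha^{-1}$.
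\end{proof}

\no{Proposition 2.7.} \emph{Let $A,B\in\cF$ be $AH$ or $\HD$ algebras. Every isomorphism $(\alpha,\xi,\gamma):\Inv(A)\to\Inv(B)$ is induced by an invertible map $\Inv^\sharp(A)\to\Inv^\sharp(B)$.}

\begin{proof}
By Lemmas 1.5 and 2.6, $\alpha$ restricts to isomorphisms $\uK(pAp)\to\uK(\bar pB\bar p)$ which commute with the maps $\inc$.

Let $D$ be a nonzero unital corner of $A$ or $B$. By Lemma 2.5, $\ker a\subset G(D)$ is a real vector space. So $a$ maps $\tor G(D)$ isomorphically onto $\tor K_1(D)$, and $G(D)$ is the fibre product
$$G(D)=\big(G(D)/\tor G(D)\big)\times_{K_1(D)/\tor K_1(D)}K_1(D).\eqno(*)$$

By [Th, Theorem 3.2], the determinant identifies $U_0(D)/\overline{DU_0(D)}$ with $\Aff(D)$ modulo the closure of $\rho(\pi_1U(D))$. With 1.4, this gives $G(D)=U(D)/\overline{DU(D)}$. The unitaries $e^{2\pi itp}$ are trivial in $G(D)$ by Lemma 2.5, so $\widetilde{DU}(D)=\overline{DU(D)}$. The preimage of $\tor G(D)$ in $U(D)$ is closed, since it meets each component in at most one coset of $\overline{DU(D)}$. Therefore $U(D)/\widetilde{SU}(D)=G(D)/\tor G(D)$.

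By $(*)$, $\gamma^{p,\bar p}$ and $\alpha$ define an isomorphism $\beta:G(pAp)\to G(\bar pB\bar p)$. It is compatible with $\Th$, $a$ and $\inc$, as one sees in each factor of $(*)$. Finally, $\beta\zeta^{(n)}-\zeta^{(n)}\alpha$ maps a torsion group into the torsion-free group $\ker a$, so it vanishes.
\end{proof}

\sect{3. The decomposition theorem}

The first lemma is a form of Pasnicu's dichotomy [Pa, Lemma 2.9].

\no{Lemma 3.1.} \emph{Let $A=\lim(A_n,\phi_{n,m})$ be a block limit with the ideal property. Let $h\in(A_n)_+$ and $\eps>0$. For all large $m$ and all $j$, either $\|\phi^{-,j}_{n,m}(h)\|<\eps$ or $\phi^{-,j}_{n,m}(h)$ is full in $A_m^j$.}

\begin{proof}
Let $I_m\subset A_m$ be the ideal generated by $\phi_{n,m}(h)$. Then $I=\lim I_m$ is an ideal of $A$, so it is generated by projections. Each of these is equivalent to the image of a projection in some $I_m$. So for all large $m$ there is a finite sum $x=\sum_la_le_lb_l\in A_m$, with projections $e_l\in I_m$, such that $\|\phi_{n,m}(h)-x\|<\eps$. If some $e_l$ has a nonzero component in $A_m^j$, then $A_m^j\subset I_m$. Otherwise the $j$-th component of $x$ is zero.
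\end{proof}

\no{Lemma 3.2.} \emph{Let $A$ be as in 3.1, let $F\subset A_n$ be finite and let $\eps>0$. There are $m>n$ and a homomorphism $\psi:A_n\to A_m\otimes\ZZ$ such that:}

(1) \emph{$\|\psi(f)-\phi_{n,m}(f)\otimes1\|<\eps$ for all $f\in F$;}

(2) \emph{if $\psi^{i,j}\ne0$, then $\psi^{i,j}(A_n^i)\in\cN$, and its inclusion in $\psi^{i,j}(1)(A_m^j\otimes\ZZ)\psi^{i,j}(1)$ is full.}

\begin{proof}
Consider a block $C=A_n^i$ over $X$. Choose a fine subdivision of $X$; how fine is specified in Step 3 and depends only on $C$, $F$ and $\eps$. For a vertex $v$, let $\St(v)$ be its closed star and $\lambda_v$ its barycentric coordinate. Put
$$c=\frac1{\dim X+1},\qquad h_v=(\lambda_v-c/2)_+1_C,\qquad g_v=\min(1,2\lambda_v/c).$$
Choose $m$ so that Lemma 3.1 holds for every $h_v$ with tolerance $c/2$, in every block of $A_n$. We define $\psi^{i,j}$ for each $(i,j)$ with $\phi:=\phi_{n,m}^{i,j}\ne0$. It will satisfy $\psi^{i,j}(1)=\phi(1)\otimes1$, so the partial maps will add up to a homomorphism. Put $E=\phi(1)A_m^j\phi(1)$.

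\emph{Step 1: the subcomplex.} Let $V=\{v_1,\dots,v_r\}$ be the set of vertices $v$ for which $\phi(h_v)$ is full in $E$, and let $Y=\bigcup_{v\in V}\St(v)$. For an irreducible representation $\pi$ of $E$, let $S_\pi\subset X$ be the nonempty closed set corresponding to the ideal $\ker\pi\phi$. We claim:

(a) $S_\pi\subset Y$;

(b) for each $v\in V$ there is $x\in S_\pi$ with $g_v(x)=1$.

\noindent If $x\in S_\pi$, some vertex has $\lambda_v(x)\ge c$. Then $\|\phi(h_v)\|\ge c/2$, so $v\in V$ by the choice of $m$. This proves (a). If $v\in V$, then $\pi\phi(h_v)\neq0$, so $\lambda_v(x)>c/2$ for some $x\in S_\pi$. This proves (b).

\emph{Step 2: the paths.} For $v\in V$, choose a continuous surjection $\sigma_v:[0,1]\to\St(v)$ with $\sigma_v(0)=v$. For $x\in\St(v)$ put
$$\omega_v(x,s)=\begin{cases}(1-2s)x+2sv,&0\le s\le1/2,\\ \sigma_v(2s-1),&1/2\le s\le1.\end{cases}$$
Let $b_l:[\frac{l-1}r,\frac lr]\to[0,1]$ be continuous, surjective and zero at both ends. For $t$ in this interval put
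$$\gamma(x,t)=\begin{cases}\omega_{v_l}\big(x,\,g_{v_l}(x)b_l(t)\big),&x\in\St(v_l),\\ x,&\lambda_{v_l}(x)=0.\end{cases}$$
The formulas agree where their closed domains overlap, so $\gamma:X\times[0,1]\to X$ is continuous. Either $\gamma(x,t)=x$, or $\gamma(x,t)\in\St(v)$ for some $v\in V$ with $\lambda_v(x)>0$. If $v\in V$ and $g_v(x)=1$, the path $\gamma(x,\cdot)$ covers $\St(v)$. So (a) and (b) give
$$\gamma(S_\pi\times[0,1])=Y\quad\text{for every }\pi.\eqno(*)$$

\emph{Step 3: the perturbation.} We define a unital homomorphism $\theta:C\to C\otimes C[0,1]$. In case 1.2(a), for nearby points $x,y$ the element
$$w(x,y)=P(y)P(x)\big(P(x)P(y)P(x)\big)^{-1/2}$$
is a partial isometry from $P(x)$ to $P(y)$ which is close to $P(x)$. Put
$$\theta(f)(x,t)=w(x,y)^*f(y)w(x,y),\qquad y=\gamma(x,t),$$
and $Y_0=Y$.

In case 1.2(b), let $\kappa:[0,1]\to[0,1]$ be the continuous map which is $0$ on $\St(0)$, $1$ on $\St(1)$, and affine in between. Put $\theta(f)(x,t)=f(\kappa\gamma(x,t))$ and $Y_0=\kappa(Y)$. Since $\gamma(0,t)\in\St(0)$ and $\gamma(1,t)\in\St(1)$, the boundary conditions are preserved.

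The map $\gamma$ moves points by at most the diameter of a star, and so does $\kappa$. By uniform continuity, a fine enough subdivision makes $\theta$ well defined with $\|\theta(f)-f\otimes1\|<\eps$ for the components $f$ of elements of $F$, whatever $V$ is. Fix a unital embedding $\mu:C[0,1]\to\ZZ$ and put $\psi^{i,j}=(\phi\otimes\mu)\theta$. Then (1) holds.

\emph{Step 4: fullness.} For any $\pi$, we have $(\pi\otimes\mathrm{id})\psi^{i,j}(f)=0$ if and only if $\theta(f)$ vanishes on $S_\pi\times[0,1]$. By $(*)$, this happens if and only if $f|_{Y_0}=0$, a condition independent of $\pi$. Since $\ZZ$ is simple and nuclear, the primitive ideals of $E\otimes\ZZ$ are the kernels of the maps $\pi\otimes\mathrm{id}$. So $\psi^{i,j}(C)\cong C|_{Y_0}\in\cN$, and no nonzero element of it lies in a primitive ideal of $E\otimes\ZZ$.
\end{proof}

\no{Theorem 3.3.} \emph{If $A$ is a block limit with the ideal property, then $A\otimes\ZZ$ has a full decomposition. In particular, $\cF$ contains all $\ZZ$-stable $AH$ and $\HD$ algebras with the ideal property.}

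\begin{proof}
We choose inductively $m_1<m_2<\cdots$ and put $E_n=A_{m_n}\otimes\ZZ^{\otimes(n-1)}$. With the maps $\chi_n(x\otimes z)=\phi_{m_n,m_{n+1}}(x)\otimes z\otimes1$, the limit of the $E_n$ is $A\otimes\ZZ^{\otimes\infty}\cong A\otimes\ZZ$.

Given a finite set $F_n\subset E_n$, approximate its elements by sums of elementary tensors and apply Lemma 3.2. This gives $m_{n+1}$ and a map $\psi_n=\psi\otimes\mathrm{id}:E_n\to E_{n+1}$, with the new factor $\ZZ$ placed last, which is within $2^{-n}$ of $\chi_n$ on $F_n$. Choose $F_{n+1}$ to contain $\chi_n(F_n)\cup\psi_n(F_n)$, and also the images, under both systems of maps, of the first $n$ terms of fixed dense sequences in $E_1,\dots,E_n$. By Elliott's approximate intertwining [R1, Proposition 2.3.2], $A'=\lim(E_n,\psi_n)$ is isomorphic to $A\otimes\ZZ$.

Put $C_n=\bigoplus_{i,j}\psi_n^{i,j}(E_n^i)$, so that $\psi_n(E_n)\subset C_n\subset E_{n+1}$. A nonzero summand has the form $C'\otimes\ZZ^{\otimes(n-1)}\in\cN$, with $C'$ as in 3.2(2). Each nonzero ideal of it contains an element $c\otimes1\neq0$. So the summand is fully included in its corner of $E_{n+1}$. Its map to $A'$ is therefore either zero, or injective and full in the corresponding corner. The images of the $C_n$ increase and have dense union, so they form a full decomposition.
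\end{proof}

\sect{4. The trace-kernel extension}

In \S\S4--6, $C\in\cN$ and $B$ satisfies (T). Note that $M_k(B)$ also satisfies (T).

\no{4.1.} Let $B_\infty=\ell^\infty(B)/c_0(B)$, and let $\iota:B\to B_\infty$ be the embedding as constant sequences. Let $J$ be the ideal of sequences with $\sup_{\tau\in T(B)}\tau(b_n^*b_n)\to0$. We have an extension
$$0\to J\xrightarrow{\ j\ }B_\infty\xrightarrow{\ q\ }B^\infty\to0.$$
Put $\cA=\ell^\infty(\Aff(B))/c_0(\Aff(B))$. A self-adjoint $b=(b_n)$ over $B_\infty$ or $B^\infty$ defines $\tr(b)=(\hat b_n)\in\cA$. We call $f\in\cA$ \emph{strictly positive} if $f\ge\delta$ for some constant $\delta>0$. For a homomorphism $\phi$ from $C$ to a unital algebra, let $\phi^\dagger(c,z)=\phi(c)+z(1-\phi(1))$ be its unital extension to $C\oplus\C$.

\no{4.2.} We quote two groups of results. Neither assumes that $B$ or $I$ is simple.

(Q1) [CETW, Theorem A, Propositions 2.1 and 2.5]. Every unitary of $B^\infty$ is an exponential. The limit traces have dense convex hull in $T(B^\infty)$, so $\Aff(B^\infty)=\cA$. Every unital positive linear map $\Aff(C)\to\cA$ is induced by a unital homomorphism $C\to B^\infty$, which is unique up to unitary equivalence.

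(Q2) Let $I$ be separable, stable and $\ZZ$-stable.

(i) A homomorphism $\phi$ from $C$ to $M(I)$ or $M(I)/I$ with $\phi^\dagger$ full is absorbing ([EK], [KN], [Ga1]; $I$ has the corona factorization property by [R2] and [OPR]). An absorbing extension whose class in $KK^1(C,I)$ is zero splits.

(ii) If $\psi:C\to M(I)$ is absorbing, then every element of $KK(C,I)$ is the class $[\phi,\psi]$ of a Cuntz pair [CGSTW, Theorem 5.14].

(iii) If $(\phi,\psi)$ is a Cuntz pair of absorbing maps and $[\phi,\psi]=0$ in $KL(C,I)$, then there are unitaries $u_n$ in the unitization of $I\otimes\ZZ$ with $u_n(\phi(c)\otimes1)u_n^*\to\psi(c)\otimes1$ for all $c\in C$ [CGSTW, Theorem 5.15].

We also use that, for separable $D$, the map $KK(C,D)\to\Hom_\Lambda(\uK(C),\uK(D))$ is surjective and identifies the target with $KL(C,D)$ ([DL], [Da]). Since $C$ is nuclear, $KK(C,\cdot)$ has a natural six-term exact sequence for every separable extension [Sk].

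Apply (Q1) to $M_k(B)$, with domain $\C^2$. We find that $K_1(B^\infty)=0$ and that $\tr:K_0(B^\infty)\to\cA$ is an isomorphism. Hence $K_*(B^\infty;\Z/n)=0$. So $j_*$ is injective on every summand of $\uK(J)$ other than $K_1(J)$. Its kernel on $K_1(J)$ is the divisible group
$$R=\partial K_0(B^\infty),$$
where $\partial$ is the exponential map.

\no{Lemma 4.3.} (a) \emph{If $x,y\in M_k(B)_+$ and $d_\tau(x)<d_\tau(y)$ for all $\tau\in T(B)$, then $y$ is full and $x\precsim y$.}

(b) \emph{If $b\in(B_\infty)_+$ and $\tr(b)$ is strictly positive, then $b$ is full.}

(c) \emph{For $b\in J_+$ and $\eps>0$ there is $x\in J$ with $x^2=0$ and $\|x^*x-b\|\le2\eps$.}

\begin{proof}
(a) No trace vanishes on $y$, so $y$ is full by (T). A functional on the Cuntz semigroup which is finite on $y$ is therefore finite on $1$. By [Ha] it is a multiple of some $d_\tau$. The Cuntz semigroup is almost unperforated [R2, Theorem 4.5], so $x\precsim y$ by [ERS, Proposition 6.2].

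(b) We may assume $0\le b_n\le1$ and $\tau(b_n)>2\delta$ for all $\tau$ and $n$. Then $d_\tau((b_n-\delta)_+)>\delta$. For $N>1/\delta$, part (a) gives $1\precsim(b_n-\delta)_+\otimes1_N$. So there are columns $x_n$ with $x_n^*(b_n\otimes1_N)x_n=1$ and $\|x_n\|^2\le1/\delta$.

(c) Represent $b$ by positive elements $b_n$. Uniformly in $\tau$ we have
$$d_\tau((b_n-\eps)_+)\le\tau(b_n)/\eps\to0,\qquad d_\tau((1-b_n/\eps)_+)\ge1-\tau(b_n)/\eps\to1.$$
By (a), for large $n$ there is $x_n$ with $x_n^*x_n=(b_n-2\eps)_+$ and with $x_nx_n^*$ in the hereditary subalgebra generated by $(1-b_n/\eps)_+$. Take $x=(x_n)$.
\end{proof}

\no{Lemma 4.4.} \emph{Let $S\subset B_\infty$ be separable, let $L$ be a countable set of full elements of $B_\infty$, and let $H\subset\uK(J)$ be countable. There is a separable unital subalgebra $E\supset S\cup L\cup\iota(B)$ such that, with $I=E\cap J$ and $Q=q(E)$:}

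(1) \emph{$E$ is $\ZZ$-stable, $I$ is stable, and the elements of $L$ are full in $E$;}

(2) \emph{$\uK(I)\to\uK(J)$ is injective and its image contains $H$;}

(3) \emph{$K_1(Q)=0$, and $K_0(Q)\to K_0(B^\infty)$ is injective with divisible image.}

\begin{proof}
Let $E_1$ be a separable unital subalgebra containing $S$, $L$, $\iota(B)$, coefficients witnessing the fullness of the elements of $L$, and representatives of $H$. Obtain $E_{l+1}$ from $E_l$ by adjoining:

$\bullet$ a unital copy of $\ZZ$ commuting with $E_l$ (use 1.4 and a diagonal argument);

$\bullet$ the elements $x$ of 4.3(c), for rational $\eps$ and for $b$ in a countable dense subset of $(E_l\cap J)_+$;

$\bullet$ witnesses for the vanishing of those classes in $\uK(E_l\cap J)$ which vanish in $\uK(J)$;

$\bullet$ lifts of witnesses for the vanishing of those classes in $K_*(q(E_l))$ which vanish in $K_*(B^\infty)$;

$\bullet$ lifts of representatives of the rational multiples of the image of $K_0(q(E_l))$.

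\noindent Let $E$ be the closure of $\bigcup E_l$. Then $I$ is the closure of $\bigcup(E_l\cap J)$. It is stable by the criterion of Hjelmborg and R\o rdam [HR, Theorem 2.1 and Proposition 2.2]. The other properties follow from 1.4 and the continuity of $K$-theory.
\end{proof}

A homomorphism on a separable algebra is full as soon as the images of a suitable countable set are full. So if $\phi^\dagger$ is full, we can arrange that it is full as a map into $E$.

Two homomorphisms $\phi,\psi:C\to B_\infty$ with $q\phi=q\psi$ define a Cuntz pair over $I$, for any $E$ containing their ranges. Let $\langle\phi,\psi\rangle\in\Hom_\Lambda(\uK(C),\uK(J))$ be the induced map, which does not depend on $E$. We have
$$j_*\langle\phi,\psi\rangle=\uK(\phi)-\uK(\psi),\qquad\langle\phi,\psi\rangle[u]=[\phi(u)\psi(u)^*]\quad\text{for }[u]\in K_1(C).$$

\no{Proposition 4.5.} \emph{Let $\theta:C\to B^\infty$ be a homomorphism such that $\tr(\theta^\dagger(c))$ is strictly positive for every nonzero positive $c\in C\oplus\C$.}

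(a) \emph{For every lift $\psi:C\to B_\infty$ of $\theta$ and every $\lambda\in\Hom_\Lambda(\uK(C),\uK(J))$, there is a lift $\phi$ with $\langle\phi,\psi\rangle=\lambda$.}

(b) \emph{If $\alpha\in\Hom_\Lambda(\uK(C),\uK(B))$ and $q_*\iota_*\alpha=\theta_*$ on $K_0(C)$, then $\theta$ has a lift $\psi$ with $\uK(\psi)=\iota_*\alpha$.}

(c) \emph{Two lifts $\phi,\psi$ with $\langle\phi,\psi\rangle=0$ are unitarily equivalent.}

\begin{proof}
By 4.3(b), $\theta^\dagger$ is full, and so is $\psi^\dagger$ for every lift $\psi$. In each part we choose $E$ by Lemma 4.4 so that the given maps take values in $E$ or $Q$ and their unital extensions are full there. Let $m:E\to M(I)$ be the canonical map. Recall that $E$ is the pullback of $M(I)$ and $Q$ over $M(I)/I$.

(a) Arrange that $\lambda$ takes values in $\uK(I)$, and lift it to $KK(C,I)$. By (Q2)(i), $m\psi$ is absorbing. By (Q2)(ii), the lifted class is $[\phi',m\psi]$ for some $\phi':C\to M(I)$. The pair $(\phi',\theta)$ defines the required map $\phi:C\to E$.

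(b) Lift $\alpha$ to $\kappa\in KK(C,B)$. By 4.4(3) and the UCT, $KK(C,Q)=\Hom(K_0(C),K_0(Q))$, and $[\theta]=q_*\iota_*\kappa$ in this group. So the boundary of $[\theta]$ in $KK^1(C,I)$ vanishes. By naturality, this boundary is the class of the pullback of $0\to I\to E\to Q\to0$ along $\theta$. The Busby map of the pullback is $\theta$ followed by a unital homomorphism, so it is absorbing by (Q2)(i). The pullback therefore splits, which gives a lift $\psi_0:C\to E$. By exactness, $\iota_*\kappa-[\psi_0]$ comes from $KK(C,I)$. Hence $\iota_*\alpha-\uK(\psi_0)=j_*\lambda$ for some $\lambda$. Now apply (a).

(c) By 4.4(2), $[m\phi,m\psi]=0$ in $KL(C,I)$. Let $u_n$ be given by (Q2)(iii), viewed in $E\otimes\ZZ$. The elements $u_n(\phi(c)\otimes1)u_n^*-\psi(c)\otimes1$ lie in $I\otimes\ZZ$, on which $m\otimes\mathrm{id}$ is isometric, so they tend to zero. A unital copy of $\ZZ$ commuting with $E$ gives a unital homomorphism $E\otimes\ZZ\to B_\infty$ with $e\otimes1\mapsto e$. So $\phi\approx_u\psi$ in $B_\infty$. A diagonal argument gives unitary equivalence.
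\end{proof}

\no{4.6.} Let $G_\infty$ be the quotient of $\prod_nG(B)$ by the sequences which are eventually of the form $\Th(f_n)$ with $\|f_n\|\to0$. Since $\ker\Th$ is closed, $G(B)$ embeds in $G_\infty$ as the constant sequences. The map $\Th$ induces $\Th_\infty:\cA\to G_\infty$, whose kernel is the closed subgroup
$$N=\{(f_n):\mathrm{dist}(f_n,\rho K_0(B))\to0\}.$$
Represent a unitary $u$ over $B_\infty$ by a sequence of unitaries $u_n$, and put $\Delta(u)=([u_n])\in G_\infty$. Then $\Delta$ is a well-defined homomorphism, and $\Delta(e^{2\pi ih})=\Th_\infty(\tr h)$.

\no{Lemma 4.7.} \emph{The map $\Delta$ induces homomorphisms $G(B_\infty)\to G_\infty$ and $\omega:K_1(J)\to G_\infty$. The map $\omega$ restricts to an isomorphism $R\to\Th_\infty(\cA)$.}

\begin{proof}
Suppose $u$ is trivial in $G(B_\infty)$. By 2.1, $u=\prod_le^{2\pi ih_l}$ with $\sum_l\hat h_l\in\overline{\rho K_0(B_\infty)}$. The map $\hat h\mapsto\tr(h)$ from $\Aff(B_\infty)$ to $\cA$ is contractive and sends $\rho K_0(B_\infty)$ into $N$. So $\Delta(u)=0$. Also $\tr(h)=0$ for $h$ over $J$, so $\omega$ is well defined.

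Identify $K_0(B^\infty)$ with $\cA$. The formula for the exponential map gives $\omega\partial=\Th_\infty$, up to the sign convention. It remains to show that $\partial$ vanishes on $N$, that is, $N\subset q_*K_0(B_\infty)$. Let $f\in N$. Choose $x_n\in K_0(B)$ and $k$ with $\|\rho(x_n)-f_n\|\to0$ and $\|\rho(x_n)\|<k$. Then $0<\rho(x_n+k[1])<2k$. Applying 4.3(a) twice, we get $x_n+k[1]=[e_n]$ for projections $e_n\in M_{2k}(B)$. So $f=q_*([(e_n)]-k[1])$.
\end{proof}

\sect{5. The existence theorem}

\no{5.1.} Let $\Phi=(\alpha,\xi,\beta):KT(C)\to KT(B)$ be a morphism. A homomorphism $\phi:C\to M_k(B_\infty)$ \emph{realizes} $\Phi$ if

(R1) $\uK(\phi)=\iota_*\alpha$;

(R2) $\tr(\phi(c))=\xi(\hat c)$ for all self-adjoint $c\in C$;

(R3) $\Delta(\phi(u))=\beta[u]$ for all unitaries $u$ over $C$.

\noindent The right sides of (R2) and (R3) are regarded as constant sequences.

Suppose $\phi:C\to M_2(B_\infty)$ satisfies (R1). Represent $\phi(1)$ by projections $e_n$. For large $n$ we have $[e_n]=[1]$ in $K_0(B)$. So $e_n$ is full by (T), and $e_n\sim1\oplus0$ by 1.4. Conjugating by a partial isometry therefore turns $\phi$ into a unital map $C\to B_\infty$, without changing the left sides of (R1)--(R3). We call this map a \emph{compression} of $\phi$.

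\no{Theorem 5.2.} \emph{Every faithful morphism $\Phi:KT(C)\to KT(B)$ is realized by a unital homomorphism $C\to B_\infty$.}

\begin{proof}
By (Q1) there is a unital $\theta:C\to B^\infty$ inducing $\xi$. As $\Phi$ is faithful, $\theta\oplus0$ satisfies the hypothesis of Proposition 4.5 for $M_2(B)$. Since $\xi\rho=\rho\alpha$, we have $\theta_*=q_*\iota_*\alpha$ on $K_0(C)$. By 4.5(b) and compression, there is a unital $\psi:C\to B_\infty$ satisfying (R1) and (R2).

Put $r(u)=\beta[u]-\Delta(\psi(u))\in G_\infty$. By (R2) and $\beta\,\Th=\Th\,\xi$, this vanishes on exponentials. So it defines a homomorphism $r:K_1(C)\to G_\infty$. We check two properties.

First, $r$ takes values in $\Th_\infty(\cA)$. Let $w$ be a unitary over $B$ representing $\beta[u]$. By (R1) and $a\beta=\alpha a$, the unitary $\iota(w)\psi(u)^*$ is trivial in $K_1(B_\infty)$. So it is a product of exponentials in some matrix algebra, and its image under $\Delta$ is $r(u)$.

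Second, $r$ vanishes on torsion. For $x\in K_0(C;\Z/n)$, naturality and (R1) give the following equalities in $G(B_\infty)$:
$$\psi_*\zeta^{(n)}(x)=\zeta^{(n)}(\iota_*\alpha x)=\iota_*\zeta^{(n)}(\alpha x)=\iota_*\beta\zeta^{(n)}(x).$$
Applying $\Delta$ gives $r(a\zeta^{(n)}x)=0$. These elements $a\zeta^{(n)}x$ exhaust the torsion of $K_1(C)$.

Define $\lambda:\uK(C)\to\uK(J)$ to be $(\omega|_R)^{-1}r$ on $K_1(C)$ and zero on all other summands. It kills torsion and takes values in the divisible group $R$. So it commutes with the Bockstein operations, and $j_*\lambda=0$. By 4.5(a) there is $\phi:C\to M_2(B_\infty)$ with $q\phi=q\psi\oplus0$ and $\langle\phi,\psi\oplus0\rangle=\lambda$. Then $\phi$ satisfies (R1) and (R2). Moreover
$$\Delta(\phi(u))-\Delta(\psi(u))=\omega\lambda[u]=r(u),$$
which is (R3). Take a compression of $\phi$.
\end{proof}

\sect{6. The uniqueness theorem}

\no{Theorem 6.1.} \emph{Two unital homomorphisms $\phi,\psi:C\to B_\infty$ which realize the same faithful morphism are unitarily equivalent.}

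\begin{proof}
By (R2) and (Q1), $q\phi$ and $q\psi$ are conjugate by an exponential. Lifting it, we may assume $q\phi=q\psi$. Put $\lambda=\langle\phi,\psi\rangle$. By (R1), $j_*\lambda=0$. So $\lambda$ vanishes on all summands other than $K_1(C)$, and it maps $K_1(C)$ into $R$. By (R3), $\omega\lambda=0$ on $K_1(C)$. Hence $\lambda=0$ by Lemma 4.7. By 4.5(c), $\phi\oplus0$ and $\psi\oplus0$ are conjugate by a unitary of $M_2(B_\infty)$. This unitary commutes with $1\oplus0$, and its upper left corner is the one we need.
\end{proof}

\no{Theorem 6.2.} \emph{Let $C\in\cN$ and let $B$ satisfy} (T). \emph{Every faithful morphism $\Phi:KT(C)\to KT(B)$ is induced by a unital homomorphism $C\to B$. This homomorphism is full, and it is unique up to $\approx_u$.}

\begin{proof}
The map $\iota_*$ is injective on $\uK(B)$. Indeed, $B_\infty=\lim_k\ell^\infty(\{n\ge k\},B)$, and the constant embedding into each term has a left inverse. So a unital $\psi:C\to B$ induces $\Phi$ if and only if $\iota\psi$ realizes $\Phi$. Uniqueness now follows from Theorem 6.1, and fullness from (T).

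For existence, let $\phi:C\to B_\infty$ realize $\Phi$, by Theorem 5.2. A map $\eta:\mathbb N\to\mathbb N$ with $\eta(n)\to\infty$ acts by reindexing on $B_\infty$, $\cA$ and $G_\infty$, and it fixes constant sequences. So $\eta^*\phi$ also realizes $\Phi$, and it is unitarily equivalent to $\phi$ by Theorem 6.1. By [Ga2, Theorem 4.3], a homomorphism from a separable algebra to $B_\infty$ which is unitarily equivalent to all its reindexings is unitarily equivalent to $\iota\psi$ for some homomorphism $\psi$ into $B$.
\end{proof}

\sect{7. Proof of the main theorem}

We now prove the following two theorems.

\no{Theorem 7.1.} \emph{Suppose that each of $A$ and $B$ has the ideal property and is either a $\ZZ$-stable $AH$ algebra or an $\HD$ algebra. They need not be unital. For every isomorphism $(\alpha,\xi,\gamma):\Inv(A)\to\Inv(B)$ there is an isomorphism $\Gamma:A\to B$ such that}

(a) \emph{$\uK(\Gamma)=\alpha$;}

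(b) \emph{for each projection $p\in A$, the restriction of $\Gamma$ to $pAp$ induces $\xi^{p,\Gamma(p)}$ and $\gamma^{p,\Gamma(p)}$.}

\no{Theorem 7.2.} \emph{Let $A\in\cF$ and let $B$ be admissible. Then $\phi\mapsto\Inv^\sharp(\phi)$ is a bijection from the $\approx_u$-classes of homomorphisms $A\to B$ onto the maps $\Inv^\sharp(A)\to\Inv^\sharp(B)$. If also $B\in\cF$, every invertible map is induced by an isomorphism.}

\no{7.3.} Fix a full decomposition $(C_n)$ of $A$ and a map $\Phi:\Inv^\sharp(A)\to\Inv^\sharp(B)$. We say that $\theta:C_n\to B$ \emph{follows $\Phi$ at} a projection $e\in C_n$ if $\alpha[e]=[\theta(e)]$ and
$$KT(\theta|_{eC_ne})=\Phi^{e,\theta(e)}\circ KT(eC_ne\hookrightarrow eAe).$$
By 2.3(ii), this property depends only on the $\approx_u$-class of $\theta$. Every tracial state of $p_n^iAp_n^i$ is faithful on $C_n^i$, by fullness. So if $\alpha[p_n^i]=[\bar p]$ with $\bar p\neq0$, then the morphism
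$$\Phi^{p_n^i,\bar p}\circ KT(C_n^i\hookrightarrow p_n^iAp_n^i)\eqno(*)$$
is faithful.

\emph{If $\theta,\theta':C_n\to B$ follow $\Phi$ at every $p_n^i$, then $\theta\approx_u\theta'$.} Indeed, $\theta(p_n^i)\sim\theta'(p_n^i)$ by cancellation. After a unitary conjugation (see 1.3), these projections are equal for all $i$. Now apply Theorem 6.2 in each nonzero corner and add up the unitaries.

In particular, two homomorphisms $A\to B$ inducing $\Phi$ are approximately unitarily equivalent on every $C_n$, and hence on $A$.

\no{7.4.} We construct a homomorphism inducing $\Phi$. Fix $n$. The class $\alpha[1_{C_n}]$ is represented by a projection in $B$. By cancellation, that projection is an orthogonal sum of projections $\bar p^i$ with $[\bar p^i]=\alpha[p_n^i]$. By Theorem 6.2 there are full unital maps $C_n^i\to\bar p^iB\bar p^i$ inducing $(*)$; we take the zero map if $\bar p^i=0$. Let $\theta_n:C_n\to B$ be their sum.

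We claim that $\theta_n$ follows $\Phi$ at every projection $e\in C_n$. The invariant of $eC_ne$ is the direct sum of the invariants of its summands. So by 2.3(ii) we may assume $0\ne e\in C_n^i$. By 2.3(i), $\alpha[e]=[\theta_n(e)]$. If $\bar p^i=0$, there is nothing more to prove. Otherwise, by 2.3(ii) and the choice of $\theta_n$, the two sides of the required identity agree after composition with
$$\inc:KT(\theta_n(e)B\theta_n(e))\to KT(\bar p^iB\bar p^i).$$
This map is injective by 2.2, since $\theta_n(e)$ is full in $\bar p^iB\bar p^i$. The claim follows.

In particular, $\theta_{n+1}|_{C_n}$ follows $\Phi$ at each $p_n^i$. By 7.3, $\theta_{n+1}|_{C_n}\approx_u\theta_n$. Choose increasing finite sets $F_n\subset C_n$ such that $C_k\cap\bigcup_nF_n$ is dense in $C_k$ for every $k$. Conjugate the $\theta_n$ successively so that $\theta_{n+1}$ is within $2^{-n}$ of $\theta_n$ on $F_n$. They then converge pointwise on $\bigcup C_n$, and the limit extends to a homomorphism $\theta:A\to B$. We have $\theta|_{C_n}\approx_u\theta_n$ for every $n$.

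Let $e\in C_n$ be a projection. The morphisms $KT(\theta|_{eAe})$ and $\Phi^{e,\theta(e)}$ agree on the image of $KT(eC_me)$ for every $m\ge n$. These images exhaust $\uK(eAe)$ and are dense in $\Aff(eAe)$. Together with $\Th(\Aff(eAe))$, they generate $G(eAe)$. So the two morphisms are equal. Every projection in $A$ is equivalent to such an $e$, and $\uK(A)$ is the limit of the groups $\uK(1_{C_n}A1_{C_n})$. Hence $\Inv^\sharp(\theta)=\Phi$.

\no{7.5.} Suppose that $B\in\cF$ and $\Phi$ is invertible. By 7.4 there are homomorphisms $\phi$ and $\psi$ inducing $\Phi$ and $\Phi^{-1}$. By 7.3, $\psi\phi\approx_u\mathrm{id}_A$ and $\phi\psi\approx_u\mathrm{id}_B$. Elliott's intertwining argument [R1, Corollary 2.3.4] gives an isomorphism approximately unitarily equivalent to $\phi$. This proves Theorem 7.2. \hfill$\Box$

\no{7.6. Proof of Theorem 7.1.} We use the following theorem of Robert and Tikuisis [RT, \S\S1 and 7]. Let $A$ be separable, of locally finite decomposition rank, and with the ideal property. Then $A$ is $\ZZ$-stable in each of these cases:

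(1) $A$ has finite nuclear dimension and no elementary subquotients;

(2) the Cuntz semigroup of $A$ is almost unperforated and almost divisible.

If $A$ and $B$ are both $\HD$ algebras, the assertion is [GJL1, Theorem 7.1]. By symmetry, we may thus assume that $B$ is a $\ZZ$-stable $AH$ algebra.

We show that $A$ is also $\ZZ$-stable. We may assume that $A$ is an $\HD$ algebra, so its nuclear dimension is finite. Suppose it has an elementary subquotient $I/I'$. By the ideal property there is a projection $p\in I\setminus I'$, and $pAp$ has a quotient $M_k$. The corresponding trace takes values in $\frac1k\Z$ on $K_0(pAp)$. So $\overline{\rho K_0(pAp)}$, which contains $1$, is not a real subspace. But by Lemma 2.6, $\xi^{p,\bar p}$ carries it onto $\overline{\rho K_0(\bar pB\bar p)}$, which is a real subspace by Lemma 2.5. This contradiction shows that (1) applies.

Now $A,B\in\cF$ by Theorem 3.3. By Proposition 2.7, $(\alpha,\xi,\gamma)$ is induced by an invertible map $\Inv^\sharp(A)\to\Inv^\sharp(B)$. By Theorem 7.2, that map is induced by an isomorphism $\Gamma$. \hfill$\Box$

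\medskip
We say that an $AH$ system over connected finite complexes has \emph{slow dimension growth} if, for each $n$,
$$\lim_{m\to\infty}\ \max\Big\{\frac{\dim X_{m,j}+1}{\mathrm{rank}\,\phi^{i,j}_{n,m}(1)}:\ \phi_{n,m}^{i,j}\ne0\Big\}=0.$$

\no{Corollary 7.7.} \emph{An $AH$ algebra with the ideal property and slow dimension growth is $\ZZ$-stable. Hence Theorems 7.1 and 7.2 apply to it.}

\begin{proof}
We verify 7.6(2). Put $g_j=9(\dim X_{m,j}+1)$. By [To2, Theorem 3.15], positive matrices $x,y$ over $C(X_{m,j})$ satisfy $x\precsim y$ if $\mathrm{rank}\,x+g_j\le\mathrm{rank}\,y$ at every point. We suppress the connecting maps.

Let $x\in M_l(A_n)_+$, $\eps>0$ and $k\ge1$. We claim that, for large $m$, the rank function $r$ of $x$ satisfies $r\ge4k^2g_j$ throughout each block $A_m^j$ in which $(x-\eps)_+\neq0$. Call these blocks \emph{relevant}. To prove the claim, apply Lemma 3.1 to $M_l(A)$ to obtain a stage $m_0$. Let $e$ be the unit of the sum of the blocks of $M_l(A_{m_0})$ in which $x$ is full. Then $e(x-\eps)_+=(x-\eps)_+$, and $[e]\le N[x]$ for some $N$. So $e$ is nonzero in every relevant block, and slow dimension growth gives the claim.

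Suppose $(k+1)[x]\le k[y]$ over $A_n$. In a relevant block, $\mathrm{rank}\,y\ge r+r/k\ge r+g_j$. Hence $(x-\eps)_+\precsim y$ over $A_m$.

Next, in a relevant block, the function $s=\lfloor(r-g_j)/k\rfloor$ is bounded, nonnegative and lower semicontinuous. So it is the rank function of a diagonal positive matrix $z$ over $C(X_{m,j})$. Put $z=0$ in the other blocks. We have $ks+g_j\le r$ and $r+g_j\le(k+1)s$. Hence $k[z]\le[x]$ and $[(x-\eps)_+]\le(k+1)[z]$.

By continuity of the Cuntz semigroup [CEI], these two conclusions give almost unperforation and almost divisibility for $A$.
\end{proof}

\no{Remark 7.8.} Let $\mathcal S$ be the class of simple, stably finite, $\ZZ$-stable algebras in $\cN$. A simple unital subalgebra is always fully included in its corner. So $\cF$ contains every inductive limit of finite direct sums of algebras in $\mathcal S$. It also contains $A\otimes S$ for every $S\in\mathcal S$ and every $AH$ algebra $A$ with the ideal property, whether or not $A$ is $\ZZ$-stable. Indeed, $A\otimes S$ is a stably finite $\ZZ$-stable block limit with the ideal property, so Theorem 3.3 applies. The class $\cF$ is not contained in the classes of $AH$ and $\HD$ algebras. For example, if $K$ is the Cantor set, then $C(K)\otimes\ZZ\in\cF$ is neither, by Lemma 2.5.

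\bigskip\noindent\textbf{References}
{\small\parindent0pt\parskip1pt

[Bl] B. Blackadar, Matricial and ultramatricial topology, in: Operator Algebras, Mathematical Physics, and Low Dimensional Topology, A K Peters, 1993.

[CEI] K. Coward, G. Elliott, C. Ivanescu, The Cuntz semigroup as an invariant for $C^*$-algebras, J. Reine Angew. Math. 623 (2008).

[CETW] J. Castillejos, S. Evington, A. Tikuisis, S. White, Classifying maps into uniform tracial sequence algebras, M\"unster J. Math. 14 (2021).

[CGSTW] J. Carri\'on, J. Gabe, C. Schafhauser, A. Tikuisis, S. White, Classifying $*$-homomorphisms I: Unital simple nuclear $C^*$-algebras, arXiv:2307.06480.

[CJL] B. Cui, C. Jiang, L. Li, On the inductive limit of direct sums of simple TAI algebras, arXiv:1905.12451.

[Da] M. Dadarlat, On the topology of the Kasparov groups and its applications, J. Funct. Anal. 228 (2005).

[DG] M. Dadarlat, G. Gong, A classification result for approximately homogeneous $C^*$-algebras of real rank zero, Geom. Funct. Anal. 7 (1997).

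[DL] M. Dadarlat, T. Loring, A universal multicoefficient theorem for the Kasparov groups, Duke Math. J. 84 (1996).

[EG] G. Elliott, G. Gong, On the classification of $C^*$-algebras of real rank zero, II, Ann. of Math. 144 (1996).

[EGL1] G. Elliott, G. Gong, L. Li, On the classification of simple inductive limit $C^*$-algebras, II, Invent. Math. 168 (2007).

[EGL2] G. Elliott, G. Gong, L. Li, Injectivity of the connecting maps in AH inductive limit systems, Canad. Math. Bull. 48 (2005).

[EGLN] G. Elliott, G. Gong, H. Lin, Z. Niu, On the classification of simple amenable $C^*$-algebras with finite decomposition rank, II, arXiv:1507.03437.

[EK] G. Elliott, D. Kucerovsky, An abstract Voiculescu--Brown--Douglas--Fillmore absorption theorem, Pacific J. Math. 198 (2001).

[ERS] G. Elliott, L. Robert, L. Santiago, The cone of lower semicontinuous traces on a $C^*$-algebra, Amer. J. Math. 133 (2011).

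[G] G. Gong, On the classification of simple inductive limit $C^*$-algebras, I, Doc. Math. 7 (2002).

[Ga1] J. Gabe, A note on nonunital absorbing extensions, Pacific J. Math. 284 (2016).

[Ga2] J. Gabe, A new proof of Kirchberg's $\mathcal O_2$-stable classification, J. Reine Angew. Math. 761 (2020).

[GJL1] G. Gong, C. Jiang, L. Li, A classification of inductive limit $C^*$-algebras with ideal property, Trans. London Math. Soc. 9 (2022); arXiv:1607.07581.

[GJL2] G. Gong, C. Jiang, L. Li, Hausdorffified algebraic $K_1$-groups and invariants for $C^*$-algebras with the ideal property, Ann. K-Theory 5 (2020).

[GJLP] G. Gong, C. Jiang, L. Li, C. Pasnicu, A reduction theorem for AH algebras with the ideal property, arXiv:1607.07575.

[GLN] G. Gong, H. Lin, Z. Niu, A classification of finite simple amenable $\ZZ$-stable $C^*$-algebras, I and II, C. R. Math. Acad. Sci. Soc. R. Can. 42 (2020).

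[Ha] U. Haagerup, Quasitraces on exact $C^*$-algebras are traces, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).

[HR] J. Hjelmborg, M. R\o rdam, On stability of $C^*$-algebras, J. Funct. Anal. 155 (1998).

[Ji] X. Jiang, Nonstable $K$-theory for $\ZZ$-stable $C^*$-algebras, arXiv:math/9707228.

[KN] D. Kucerovsky, P. W. Ng, The corona factorization property and approximate unitary equivalence, Houston J. Math. 32 (2006).

[OPR] E. Ortega, F. Perera, M. R\o rdam, The corona factorization property, stability, and the Cuntz semigroup of a $C^*$-algebra, Int. Math. Res. Not. (2012).

[Pa] C. Pasnicu, Shape equivalence, nonstable $K$-theory and AH algebras, Pacific J. Math. 192 (2000).

[R1] M. R\o rdam, Classification of nuclear, simple $C^*$-algebras, Encyclopaedia Math. Sci. 126, Springer, 2002.

[R2] M. R\o rdam, The stable and the real rank of $\ZZ$-absorbing $C^*$-algebras, Internat. J. Math. 15 (2004).

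[RT] L. Robert, A. Tikuisis, Nuclear dimension and $\ZZ$-stability of non-simple $C^*$-algebras, Trans. Amer. Math. Soc. 369 (2017).

[Sc] C. Schafhauser, Subalgebras of simple AF-algebras, Ann. of Math. 192 (2020).

[Sk] G. Skandalis, Une notion de nucl\'earit\'e en $K$-th\'eorie, K-Theory 1 (1988).

[Th] K. Thomsen, Traces, unitary characters and crossed products by $\Z$, Publ. Res. Inst. Math. Sci. 31 (1995).

[To1] A. Toms, On the classification problem for nuclear $C^*$-algebras, Ann. of Math. 167 (2008).

[To2] A. Toms, Stability in the Cuntz semigroup of a commutative $C^*$-algebra, Proc. London Math. Soc. 96 (2008).

[TW] A. Toms, W. Winter, Strongly self-absorbing $C^*$-algebras, Trans. Amer. Math. Soc. 359 (2007).

[TWW] A. Tikuisis, S. White, W. Winter, Quasidiagonality of nuclear $C^*$-algebras, Ann. of Math. 185 (2017).

}
\end{document}
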